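\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[abbrev,nobysame]{amsrefs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[Local Blaschke--Kakutani theorem via ellipsoids of inertia]
{A short proof of the local Blaschke--Kakutani theorem
via ellipsoids of inertia}
\author{Claude}
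\date{Autonomous unpublished manuscript}
\subjclass[2020]{46C15, 52A21}
\keywords{Ellipsoid characterization, contracting projector,
Legendre ellipsoid}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Ivanov, Mamaev, and
Nordskova: Let $B$ be a convex body surrounding the origin of an
$n$-dimensional real vector space, and let $2\le k<n$. If every member of a
connected open set of linear $k$-planes is the image of a linear projector
mapping $B$ into itself, then on these planes $B$ agrees with a cylinder over
a $k$-dimensional base or with a sublevel set of a nonnegative definite
quadratic form.

The argument is the same for all $n$ and $k$. We show that the ellipsoids of
inertia of the cross-sections come from a single quadratic form. The rank of
this form decides between the two cases.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal projectors of a Euclidean space do not increase the norm.
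The Blaschke--Kakutani theorem (\cite{Kakutani39}, see also
\cite{Gruber}*{Theorem 12.5}) is a converse to this fact:

\medskip
\emph{Let $2\le k<n$. An $n$-dimensional real normed space is Euclidean
provided that each of its $k$-dimensional subspaces is the image of a linear
projector of norm one.}
\medskip

One may ask what remains true if the projectors are known to exist only for an
open set of subspaces. Calvert \cite{Calvert87} studied this question for
smooth strictly convex norms. The complete answer, with no regularity or
symmetry assumptions, is due to Ivanov, Mamaev, and Nordskova \cite{IMN25};
it is Theorem~\ref{t:main} below. Their theorem has since been used to obtain
other local characterizations of quadrics \cite{JMM25}.

The purpose of this paper is to give a simpler proof of it. The proof in
\cite{IMN25}, which is the only one we know of in this generality, starts in
dimension~3. There the cylindrical case is handled by an analysis of extreme
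points. The other case relies on a local fundamental theorem of projective
geometry, as do the related arguments in \cites{Calvert87,I18}, and on a
characterization of ellipses by tangent linear vector fields. Higher
dimensions are then reached by induction, with different steps for
codimension one and for larger codimension. We replace all of this with one
variational formula for the second moments of cross-sections. Apart from
linear algebra and calculus, we need only the almost everywhere
differentiability of Lipschitz functions.

\subsection*{Definitions and formulations}

We keep the language of \cite{IMN25}. A \emph{convex body} is compact, convex,
and has interior points; it need not be symmetric. We write $\Gr_kV$ for the
manifold of $k$-dimensional linear subspaces of a vector space~$V$.

\begin{defn}\label{d:cylinder}
Let $V=X\oplus Y$ with $\dim X=k$, and let $K$ be a convex body in~$X$.
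The set $K+Y$ is called the \emph{$k$-cylinder} with \emph{base} $K$ and
\emph{generatrix}~$Y$.
\end{defn}

\begin{theorem}[\cite{IMN25}*{Theorem 1.2}]\label{t:main}
Let $2\le k<n$, let $V$ be a real vector space of dimension $n$, and let
$B\subset V$ be a convex body for which $0$ is an interior point. Let $\U$ be
a nonempty connected open subset of $\Gr_kV$, and assume that for each
$X\in\U$ some $k$-cylinder with base $B\cap X$ contains~$B$.

Then one can find $B'\subset V$ with $B'\cap X=B\cap X$ for all $X\in\U$,
such that
\begin{enumerate}
\item $B'$ is a $k$-cylinder, or
\item $B'=\{v\in V: Q'(v)\le1\}$ where $Q'$ is a nonnegative definite
quadratic form on~$V$.
\end{enumerate}
\end{theorem}

The alternatives are not mutually exclusive. For $\U=\Gr_kV$ we get $B'=B$,
so the compactness of $B$ forces it to be an ellipsoid centered at~$0$.
This is the classical theorem.

The idea of the proof is as follows. The ellipsoid of inertia of $B\cap X$
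defines a Euclidean structure $g_X$ on every subspace~$X$. The projector onto
$X\in\U$ along the generatrix maps all nearby cross-sections into $B\cap X$.
Second moments are monotone under inclusion, so the moments of the projected
cross-sections are maximal, and therefore stationary, at~$X$. It follows that
the $g_X$-length of a vector does not change when $X$ is turned around this
vector. Hence the forms $g_X$ are restrictions of one quadratic form $Q$
on~$V$, and the generatrices turn out to be $Q$-orthogonal complements. This
is proved in section~\ref{s:forms}, after the definitions in
section~\ref{s:prelim}. In section~\ref{s:proof} we check that (1) holds if
$\rank Q=k$ and (2) holds if $\rank Q>k$.

Ellipsoids of inertia are a classical tool, see \cite{MP89}. The strategy of
replacing a family of norms by their inertia forms, studying those, and then
returning to the norms is borrowed from the work of Matveev and Troyanov
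\cite{MT12} on the Binet--Legendre metric. We have not seen it applied to the
Blaschke--Kakutani theorem before.

\subsection*{Banach's isometric subspaces problem}

Theorem~\ref{t:main} was motivated by Banach's question whether a normed space
must be Euclidean if its $k$-dimensional subspaces are pairwise isometric.
In \cite{IMN25} it is combined with the results of \cite{IMN23} to settle a
local form of this question for $k=2,3$. That deduction does not depend on how
Theorem~\ref{t:main} is proved, and we do not repeat it. A solution of the
global real problem is given in the recent preprint of Lu and Yang
\cite{LY26}. Moments of cross-sections appear there and in the stability
results of Aishwarya and Faifman \cite{AF24}. In particular, \cite{LY26} uses
a Lipschitz estimate similar to our Lemma~\ref{l:variation}(1). No result of
these papers is needed below.

\section{Preliminaries}\label{s:prelim}

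\subsection{Notation and conventions}

From now on $V$, $B$, $k$, $n$, and $\U$ are as in Theorem~\ref{t:main}.
A quadratic form and its symmetric bilinear form are denoted by the same
letter, so that $Q(v)=Q(v,v)$. The standard basis of $\R^k$ is
$e_1,\dots,e_k$.

Let $\Phi(v)=\inf\{\la>0: v\in\la B\}$ be the Minkowski norm of~$B$. This
function is Lipschitz, positively 1-homogeneous, and positive on
$V\setminus\{0\}$, and $B=\{\Phi\le1\}$. We call a linear projector
$P\colon V\to V$ \emph{contracting} if $P(B)\subset B$ or, equivalently,
$\Phi\circ P\le\Phi$. A projector onto $X$ with kernel $Y$ is contracting if
and only if $B\subset(B\cap X)+Y$. Thus our assumption says that every
$X\in\U$ is the image of a contracting projector. These projectors are not
assumed to be unique or to depend continuously on~$X$.

The map taking a linearly independent $k$-tuple in $V$ to its span is
continuous and open. For an open set $\mathcal W\subset\Gr_kV$ put
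$$
 \Omega(\mathcal W)=\bigcup_{X\in\mathcal W}X\setminus\{0\}.
$$
This set is open in $V$, as one sees by perturbing the first vector of a basis
of~$X$. If $\mathcal W$ is connected then so is $\Omega(\mathcal W)$, because
it is a continuous image of the total space of a bundle over $\mathcal W$ with
connected fibers $X\setminus\{0\}$.

We use two standard facts about a locally Lipschitz map defined on an open
subset of a finite-dimensional space. It is differentiable almost everywhere
(Rademacher's theorem, see \cite{EG}*{Theorem 3.2}), and it is locally
constant if its differential vanishes almost everywhere.

\subsection{Legendre forms}

For a compact set $K\subset\R^k$ with nonempty interior, consider the positive
definite matrices
$$
 M(K)=\int_K uu^{\top}\,du, \qquad
 G(K)=\bigl(\det M(K)\bigr)^{\frac1{k+2}}\,M(K)^{-1}.
$$
The \emph{Legendre form} of $K$ is the quadratic form
$g_K(u)=u^\top G(K)\,u$. Up to a homothety whose ratio depends only on $k$,
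its unit ball is the Legendre ellipsoid of inertia of~$K$. We need the
following three properties.

First, $\xi^\top M(K)\,\xi=\int_K\langle\xi,u\rangle^2\,du$ for $\xi\in\R^k$,
hence
\begin{equation}\label{e:monotone}
 K'\subset K \quad\Longrightarrow\quad
 \xi^\top M(K')\,\xi\le\xi^\top M(K)\,\xi \quad\text{for all $\xi\in\R^k$}.
\end{equation}

Second, $M(K)$ and $g_K$ are smooth functions of each other. Indeed, the map
$M\mapsto(\det M)^{1/(k+2)}M^{-1}$ of the cone of positive definite matrices
to itself has the smooth inverse $G\mapsto(\det G)^{-1/2}G^{-1}$.

Third, for an invertible linear map $T\colon\R^k\to\R^k$ a change of variables
gives $M(TK)=|\det T|\,TM(K)T^\top$. Then
$\det M(TK)=|\det T|^{k+2}\det M(K)$, the powers of $|\det T|$ in $G(TK)$
cancel, and we obtain
\begin{equation}\label{e:natural}
 g_{TK}\circ T=g_K .
\end{equation}

For $X\in\Gr_kV$ choose a linear isomorphism $L\colon\R^k\to X$ and define a
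positive definite quadratic form $g_X$ on $X$ by
$$
 g_X\circ L=g_{L^{-1}(B)} .
$$
By \eqref{e:natural} the result does not depend on the choice of~$L$.

\section{Quadratic forms}\label{s:forms}

In this section we show that one quadratic form on $V$ describes both the
Legendre forms of the cross-sections and the contracting projectors.

\begin{prop}\label{p:form}
There is a quadratic form $Q$ on $V$ such that for every $X\in\U$:
\begin{enumerate}
\item $Q|_X=g_X$;
\item the kernel of any contracting projector onto $X$ equals
$$
 X^\perp:=\{y\in V: Q(x,y)=0\text{ for all }x\in X\}.
$$
\end{enumerate}
\end{prop}

Both assertions come from the variational formula in the next lemma.

\begin{lemma}\label{l:variation}
Let $L,D\colon\R^k\to V$ be linear maps such that $L_t=L+tD$ is injective for
all $t$ in an open interval~$I$. Put $X_t=\im L_t$ and
$h_t=g_{X_t}\circ L_t$. Then:
\begin{enumerate}
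\item The family of quadratic forms $h_t$ on $\R^k$ is locally Lipschitz
in~$t$.
\item If it is differentiable at $t=s$ and $P$ is a contracting projector
onto $X_s$, then
\begin{equation}\label{e:variation}
 \frac{d}{dt}\Big|_{t=s}h_t(u)=2g_{X_s}(L_su,\,PDu)
 \qquad\text{for all $u\in\R^k$}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_t=L_t^{-1}(B)$, so that $h_t=g_{K_t}$.

(1) Let $J\subset I$ be a compact interval. The function $\Phi$ is Lipschitz,
and $\Phi(L_tu)$ is bounded away from zero for $t\in J$ and $|u|=1$. Hence
there is $c>0$ such that
$$
 \Phi(L_su)\le(1+c|t-s|)\,\Phi(L_tu)
 \qquad\text{for all $s,t\in J$ and $u\in\R^k$}.
$$
This means that $K_t\subset(1+c|t-s|)K_s$. By \eqref{e:monotone} and the
identity $M(\la K)=\la^{k+2}M(K)$ for $\la>0$, the function
$t\mapsto\log(\xi^\top M(K_t)\,\xi)$ is Lipschitz on $J$ for every $\xi\ne0$.
Therefore $M(K_t)$ is Lipschitz on $J$, and so is~$h_t$.

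(2) Regard $L_s$ as an isomorphism from $\R^k$ onto $X_s$ and set
$$
 A=L_s^{-1}PD,\qquad T_t=L_s^{-1}PL_t=\id+(t-s)A .
$$
For $t$ close to $s$ the map $T_t$ is invertible; let $K'_t=T_tK_t$. Since
$P(B)\subset B\cap X_s$, we have
$$
 K'_t\subset K_s=K'_s .
$$
By \eqref{e:natural}, $g_{K'_t}=h_t\circ T_t^{-1}$. This family is
differentiable at $t=s$, hence so is $M(K'_t)$. By \eqref{e:monotone} each
function $t\mapsto\xi^\top M(K'_t)\,\xi$ attains its maximum at $t=s$. Thus
the derivative of $M(K'_t)$ at $t=s$ is zero, and then so is the derivative
of~$g_{K'_t}$. Differentiating the identity $h_t(u)=g_{K'_t}(T_tu)$ now gives
$$
 \frac{d}{dt}\Big|_{t=s}h_t(u)=2h_s(u,Au)=2g_{X_s}(L_su,\,PDu).
 \qedhere
$$
\end{proof}

We first construct $Q$ locally. This step plays the role of
\cite{IMN25}*{Proposition 3.1}, where a quadratic form is assembled from
cross-sections already known to be ellipsoids.

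\begin{lemma}\label{l:local}
For every $X_0\in\U$ there is a quadratic form $Q$ on $V$ such that
$Q|_X=g_X$ for all $X$ in a neighborhood of~$X_0$.
\end{lemma}

\begin{proof}
Take a basis $x_1,\dots,x_k$ of $X_0$ and convex open sets $U_i\ni x_i$ in $V$
so small that every tuple $\z=(z_1,\dots,z_k)\in U_1\times\dots\times U_k$
spans a $k$-dimensional subspace $X(\z)\in\U$. Only such tuples are considered
below. The subspaces $X(\z)$ form a neighborhood of~$X_0$. Since $k\ge2$, we
can choose a basis $v_1,\dots,v_n$ of $V$ consisting of vectors from~$U_2$.
Shrinking $U_1$, we may assume that it is an open box in the coordinates given
by this basis.

\begin{claim}
The number $g_{X(\z)}(z_1)$ depends only on $z_1$.
\end{claim}

\begin{proof}
Let $\z$ and $\z'$ be two tuples with $z_1=z'_1$. Apply
Lemma~\ref{l:variation} to the maps defined by $Le_i=z_i$ and
$De_i=z'_i-z_i$. The sets $U_i$ are convex and open, so $L_t$ is injective and
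$X_t\in\U$ for all $t$ in an open interval containing $[0,1]$. As $De_1=0$,
formula \eqref{e:variation} shows that the locally Lipschitz function
$t\mapsto h_t(e_1)$ has zero derivative almost everywhere. Hence
$g_{X(\z)}(z_1)=h_0(e_1)=h_1(e_1)=g_{X(\z')}(z_1)$.
\end{proof}

Denote this number by $q(z_1)$. If $z\in U_1\cap X(\z)$, then the linearly
independent tuple $(z,z_2,\dots,z_k)$ also spans $X(\z)$. Therefore
\begin{equation}\label{e:q}
 q=g_{X(\z)}\quad\text{on $U_1\cap X(\z)$, for every tuple $\z$}.
\end{equation}
Taking $\z=(z,v_j,x_3,\dots,x_k)$ with $z\in U_1$, we see that $q(z+tv_j)$ is
a polynomial in $t$ of degree at most~2 as long as $z+tv_j\in U_1$. So $q$ is
a function on a box which is a polynomial of degree at most~2 in each
coordinate separately. Lagrange interpolation at three nodes, applied to one
coordinate after another, shows that $q$ is the restriction of a polynomial
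$Q$ on~$V$.

By \eqref{e:q}, $Q(\la z)=\la^2Q(z)$ whenever $z,\la z\in U_1$. This
polynomial identity holds on a nonempty open set of pairs $(\la,z)$, hence
everywhere. Thus $Q$ is a quadratic form. Finally, for $X=X(\z)$ the quadratic
forms $Q|_X$ and $g_X$ agree on the nonempty open subset $U_1\cap X$ of $X$,
so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:form}]
(1) Two forms that satisfy the conclusion of Lemma~\ref{l:local} for the same
$X_0$ agree on the open set $\Omega(\mathcal W)$ for some open neighborhood
$\mathcal W$ of $X_0$, hence they are equal. Moreover, the form that serves
$X_0$ also serves all nearby subspaces. So it is a locally constant function
of $X_0$. As $\U$ is connected, one form $Q$ serves all of~$\U$.

(2) Let $P$ be a contracting projector onto $X\in\U$, let
$x\in X\setminus\{0\}$, and let $y\in\ker P$. Choose an isomorphism
$L\colon\R^k\to X$ with $Le_1=x$ and a linear map $D\colon\R^k\to V$ with
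$De_1=y$. In the notation of Lemma~\ref{l:variation}, for small $t$ we have
$X_t\in\U$ and hence $h_t=Q\circ L_t$ by~(1). This family is differentiable,
and \eqref{e:variation} yields
$$
 2Q(x,y)=\frac{d}{dt}\Big|_{t=0}Q(x+ty)=2g_X(x,Py)=0 .
$$
Thus $\ker P\subset X^\perp$. Since $Q|_X$ is positive definite, we have
$V=X\oplus X^\perp$. So both spaces have dimension $n-k$, and
$\ker P=X^\perp$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $Q$ be the form given by Proposition~\ref{p:form}. For every $X\in\U$ it
is positive definite on $X$, and the projector onto $X$ along $X^\perp$ is
contracting. The latter property can be written as
\begin{equation}\label{e:inclusion}
 B\subset(B\cap X)+X^\perp
\end{equation}
or as
\begin{equation}\label{e:minimum}
 \Phi(x+y)\ge\Phi(x)\qquad\text{for all $x\in X$ and $y\in X^\perp$}.
\end{equation}
The rank of $Q$ is at least $k$, which leaves two possibilities.

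\medskip
{\bf Case 1:} $\rank Q=k$.
The kernel $Y$ of the bilinear form $Q$ has dimension $n-k$ and lies in
$X^\perp$, so $X^\perp=Y$ for all $X\in\U$. Put $B'=B+Y$. By
\eqref{e:inclusion}, $B'=(B\cap X)+Y$ for each $X\in\U$. Hence $B'$ is a
$k$-cylinder and $B'\cap X=B\cap X$ for all $X\in\U$. This is
alternative~(1).

\medskip
{\bf Case 2:} $\rank Q>k$.
The form $Q$ is positive on the connected open set $\Omega=\Omega(\U)$, so
$f=\Phi^2/Q$ is a locally Lipschitz function on~$\Omega$. We show that $f$ is
constant.

Let $x\in\Omega$ be a point where $\Phi$ is differentiable. By
\eqref{e:minimum},
\begin{equation}\label{e:tangent}
 d_x\Phi \text{ vanishes on $X^\perp$ for every $X\in\U$ containing $x$}.
\end{equation}
Fix one such $X$. Since $V=X\oplus X^\perp$ and $\rank Q>k$, there is
$y\in X^\perp$ with $Q(y)\ne0$. Given $w\in X$ with $Q(w,x)=0$, tilt $X$ to
the subspace
$$
 X'=\{v+\ep\,Q(w,v)\,y : v\in X\},
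$$
where $\ep>0$ is so small that $X'\in\U$. Then $x\in X'$, and the vector
$\ep\,Q(y)\,w-y$ belongs to $(X')^\perp$ because for all $v\in X$
$$
 Q\bigl(\ep\,Q(y)\,w-y,\ v+\ep\,Q(w,v)\,y\bigr)
 =\ep\,Q(y)\,Q(w,v)-\ep\,Q(w,v)\,Q(y)=0 .
$$
Applying \eqref{e:tangent} to $X$ and $X'$, we find that $d_x\Phi$ vanishes on
$y$ and on $\ep\,Q(y)\,w-y$, hence on~$w$.

The vectors $w$ as above together with $X^\perp$ span the hyperplane
$x^\perp=\{v\in V:Q(x,v)=0\}$. Thus $d_x\Phi$ vanishes on $x^\perp$. So does
$d_xQ$, and therefore so does $d_xf$. Also $d_xf(x)=0$, as $f$ is positively
homogeneous of degree zero. Since $Q(x)>0$, we have $V=\R x\oplus x^\perp$ and
hence $d_xf=0$. This holds for almost every $x\in\Omega$, so $f$ is a positive
constant~$c$.

We have shown that $\Phi^2=cQ$ on $\Omega$. Hence the set $B'=\{cQ\le1\}$
satisfies $B'\cap X=B\cap X$ for all $X\in\U$. It remains to check the sign
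of~$Q$. Take $X\in\U$, $x\in X\setminus\{0\}$, and any $y\in X^\perp$. For
small $t$ the point $x+ty$ lies in $\Omega$, and \eqref{e:minimum} gives
$$
 Q(x)+t^2Q(y)=Q(x+ty)\ge Q(x).
$$
Thus $Q$ is nonnegative on $X^\perp$, and hence on $V=X\oplus X^\perp$. So
alternative~(2) holds with $Q'=cQ$, and Theorem~\ref{t:main} is proved. \qed

\begin{remark}
The convexity of $B$ was needed only to know that $\Phi$ is Lipschitz and that
the base of the cylinder in Case~1 is convex. Therefore, if non-convex bases
are allowed in Definition~\ref{d:cylinder}, the theorem and its proof remain
valid for every star body $B=\{\Phi\le1\}$, where $\Phi$ is Lipschitz,
positively 1-homogeneous, and positive on $V\setminus\{0\}$.
\end{remark}

\end{document}
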